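\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{{\rm E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Volumes of polytopes with many constraints]{On volumes of high-dimensional polytopes with many constraints, with applications to multiway Birkhoff polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

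\begin{abstract}
The asymptotic volume of the Birkhoff polytope was found by Canfield and McKay. For its three-way analogue, the polytope of nonnegative $n\times n\times n$ arrays with unit line sums, the best estimate we know of leaves a factor $e^{O(n^2)}$ undetermined. We find this volume up to a factor $1+O(1/n)$, and we do the same for arrays with any fixed number of indices. These results follow from a complete asymptotic expansion for the volume of a section of the nonnegative orthant of $\R^N$. The expansion holds under two conditions on a projection matrix, and the codimension may be as large as $N^{1-c}$ for any fixed $c>0$. It is also applied to polytopes of fractional designs and to arrays with non-uniform margins.
\end{abstract}

\maketitle

\section{Introduction}

The Birkhoff polytope of doubly stochastic matrices is a basic object in combinatorics, optimization and statistics \cite{CDS}. It is the case $d=2$ of the family
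\[
\cB_{n,d}=\Big\{x\in[0,\infty)^{\{1,\ldots,n\}^d}:\ \text{the sum of $x$ along every axis-parallel line is }1\Big\}.
\]
The polytope $\cB_{n,d}$ has dimension $(n-1)^d$. For $d=1$ it is a simplex. For $d=3$ it is known as the planar transportation polytope, or the polytope of tristochastic arrays, and its integer points are the Latin squares of order $n$; see \cite{LL}. All of these are polytopes in standard form,
\begin{equation}\label{P}
P=\{x\in[0,\infty)^N:\ Ax=b\},
\end{equation}
where $A$ is an $m\times N$ matrix of rank $m$. We write $\vol P$ for the $(N-m)$-dimensional Euclidean volume.

In this paper we study $\vol P$ when $N$ and $m$ are both large. One consequence of our results is the formula
\begin{equation}\label{three}
\vol\cB_{n,3}=\frac{\exp\big(n^3+\frac54\,n-\frac{21}{2}\big)}{(2\pi)^{(3n^2-3n+1)/2}\;n^{(n-1)^3}}\,\Big(1+O\Big(\frac1n\Big)\Big).
\end{equation}

The asymptotic study of such volumes has so far produced two kinds of results. Those of the first kind are precise and need few constraints. Canfield and McKay \cite{CM} found $\vol\cB_{n,2}$ up to a factor $1+o(1)$. Barvinok and Hartigan \cite{BH10} wrote $\vol P$ as an explicit factor times the density, at its mean, of a linear image of independent exponential variables. They proved that a Gaussian approximation of this density is asymptotically exact for a class of polytopes that includes multiway arrays with prescribed hyperplane sums and sufficiently many indices. For two-way tables with smooth margins they added an Edgeworth correction \cite{BH12}. In these examples $m=O(\sqrt N)$, and the Gaussian approximation is off by at most a bounded factor. Results of the second kind are general and less precise. Barvinok and Rudelson \cite{BR} showed that the Gaussian approximation is correct within a factor $e^{O(m)}$ for every bounded polytope \eqref{P}. For $\cB_{n,3}$ this factor is $e^{O(n^2)}$, and we know of no sharper estimate.

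For $\cB_{n,d}$ the codimension is about $dN^{1-1/d}$, which is far above $\sqrt N$ when $d\ge3$. The correction to the Gaussian approximation then turns out to be exponential in $n^{d-2}$. The usual approach through Fourier inversion requires evaluating an oscillatory integral to this precision. Unbounded corrections of a similar type have been handled by cumulant expansions in graph enumeration \cite{IMZ}. We follow a different route, which uses only positive measures.

Our method has a parallel in the work of Li and Zhou \cite{LZ} on spatial-sign covariance matrices. They represent a vector on a sphere as a normalized vector with independent coordinates and expand the normalizing factor. The resulting small corrections to the moments are kept, because they survive summation over the coordinates \cite[Lemmas 4.1 and 4.2]{LZ}. A point of $\cB_{n,d}$ obeys many overlapping normalizations at once, so the scalar normalizing factor has to be replaced by an $m\times m$ random matrix. For $d=2$ the corresponding normalization is Sinkhorn's scaling, whose effect on random matrices was studied in \cite{CSBZ}. We use its infinitesimal form to obtain an identity for moments, in the manner of the generator version of Stein's method \cite{B90}, and we iterate the identity as in \cite{B86}. The main difficulty is to show that the random matrix is close to the identity under the \emph{constrained} measure. We do this by combining a Lyapunov inequality, valid only on a convex set, with log-concavity.

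Section \ref{sec:main} states the general expansion. Section \ref{sec:app} applies it to $\cB_{n,d}$, to fractional designs and to non-uniform margins. The proofs are in Section \ref{sec:proofs}. The last section lists the classical results that we quote and a table needed for the constant in \eqref{three}.

\section{High-dimensional theory for the volume of $P$}\label{sec:main}

\subsection{The Gaussian approximation}

We write $\one$ for the vector of ones, $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, and $\|B\|_\infty=\max_k\sum_l|B_{kl}|$. Transposition is denoted by a prime.

\medskip
\noindent{\em Assumption} (a). \quad The polytope $P$ is bounded and contains a point with positive coordinates.
\medskip

Under this assumption $\prod_kx_k$ has a unique maximizer $z$ on $P$, called the \emph{analytic center}. Put $Z=\diag(z)$. Let $H$ be the orthogonal projection of $\R^N$ onto the row space $L$ of $AZ$. The optimality condition for $z$ says that $\one\in L$. Set
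\[
h=(H_{11},\ldots,H_{NN})',\qquad \eps=\max_kH_{kk}.
\]
Then $|H_{kl}|\le\eps$ for all $k,l$, and $\eps\ge m/N$. The other two assumptions involve constants $c>0$ and $K\ge1$.

\medskip
\noindent{\em Assumption} (b). \quad $\eps\le N^{-c}$.

\medskip
\noindent{\em Assumption} (c). \quad $\|H\|_\infty\le K$.
\medskip

The Gaussian approximation of \cite{BH10} to $\vol P$ is
\begin{equation}\label{V0}
V_0=\frac{e^N\prod_kz_k}{(2\pi)^{m/2}}\sqrt{\frac{\det AA'}{\det AZ^2A'}}.
\end{equation}

\subsection{The complete expansion}

For $j\ge1$ let $\mathfrak G_j$ be the set of isomorphism classes of connected multigraphs $\fg=(V,E)$, loops allowed, in which every degree is at least $3$ and $|E|-|V|=j$. This set is finite because $|V|\le2j$. Define
\[
\omega(\fg)=\frac{(-1)^{|E|}}{|\operatorname{Aut}\fg|}\prod_{v\in V}(\deg v-1)!,\qquad
H(\fg)=\sum_{\phi:V\to\{1,\ldots,N\}}\ \prod_{uv\in E}H_{\phi(u)\phi(v)},
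\]
where automorphisms act on half-edges, and put
\[
\cE_j=\sum_{\fg\in\mathfrak G_j}\omega(\fg)H(\fg).
\]
The set $\mathfrak G_1$ has three members, which give
\begin{equation}\label{E1}
\cE_1=\frac34|h|^2-\frac12h'Hh-\frac13\sum_{k,l}H_{kl}^3.
\end{equation}
To bound $H(\fg)$, estimate the $j+1$ edges outside a spanning tree by $\eps$, and sum over the tree one leaf at a time using Assumption (c). This gives
\begin{equation}\label{Ejbound}
|\cE_j|\le C(j,K)\,N\eps^{j+1}.
\end{equation}

\begin{theorem}\label{main}
For every integer $r\ge1$ there are constants $C$ and $N_0$, depending only on $r,c,K$, with the following property. If Assumptions {\rm(a)--(c)} hold and $N\ge N_0$, then
\[
\Big|\log\vol P-\log V_0-\sum_{j=1}^{r-1}\cE_j\Big|\le CN\eps^{r+1}.
\]
\end{theorem}

The $\cE_j$ are the coefficients of the classical Edgeworth expansion of the logarithm of a density at its mean. That expansion concerns a fixed dimension $m$. The theorem says that it remains valid when $m$ is as large as $N^{1-c}$, where many of its terms may tend to infinity. No symmetry of $P$ is assumed.

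\begin{corollary}\label{cor}
Consider a sequence of polytopes satisfying Assumptions {\rm(a)--(c)} with fixed $c,K$ and $N\to\infty$. If $r\ge1/c$, then
\[
\vol P=V_0\,e^{\cE_1+\cdots+\cE_{r-1}}\big(1+O(N^{-c})\big).
\]
Moreover, $\vol P\sim V_0$ if $N\eps^2\to0$, and $\vol P\sim V_0e^{\cE_1}$ if $N\eps^3\to0$.
\end{corollary}

The corollary is immediate from the theorem. Given $z$, the number $\cE_j$ can be evaluated in $N^{O(j)}$ arithmetic operations. So for fixed $c$ and $K$ we obtain a deterministic polynomial-time formula whose relative error is any prescribed negative power of $N$.

\section{Applications to multiway arrays and designs}\label{sec:app}

\subsection{Multiway Birkhoff polytopes}

\begin{theorem}\label{birk}
Fix $d\ge2$. As $n\to\infty$, the quantity
\[
\Delta_d(n)=\log\vol\cB_{n,d}-n^d+(n-1)^d\log n+\frac{n^d-(n-1)^d}{2}\log2\pi
\]
has a complete asymptotic expansion in the powers $n^{d-2},n^{d-3},\ldots$, with rational coefficients. It begins
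\begin{equation}\label{Delta}
\Delta_d(n)=\frac{d(3d-4)}{12}\,n^{d-2}-\frac{d(d-1)(4d-5)}{4}\,n^{d-3}+O(n^{d-4}).
\end{equation}
Furthermore, $\Delta_d(n)=\cE_1+\cdots+\cE_{d-1}+O(1/n)$, and each $\cE_j$ is a Laurent polynomial in $n$ given explicitly by \eqref{laurent}.
\end{theorem}

For $d=3$, \eqref{Delta} is the formula \eqref{three}. For $d=2$ it reads
\[
\Delta_2(n)=\frac13-\frac3{2n}+O(n^{-2}),
\]
and the constant $1/3$ is that of \cite{CM}. The theorem concerns volumes only. It does not give the number of Latin squares.

\subsection{Fractional designs and non-uniform margins}

For $k>l\ge1$ let $\mathcal S_{n,k,l}$ be the polytope of nonnegative weights on the $k$-subsets of $\{1,\ldots,n\}$ such that the sets containing any given $l$-subset have total weight $1$. Its integer points are the Steiner systems with these parameters.

\begin{corollary}\label{design}
Fix $k>l\ge1$ and $r\ge1$, and put $N=\binom nk$, $m=\binom nl$. Then
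\[
\log\vol\mathcal S_{n,k,l}=N-\frac m2\log2\pi-(N-m)\log\binom{n-l}{k-l}+\sum_{j=1}^{r-1}\cE_j+O\big(n^{k-(r+1)(k-l)}\big).
\]
In particular, $\vol\mathcal S_{n,k,l}\sim V_0$ when $k>2l$.
\end{corollary}

The assumptions are also stable under a change of margins. Let $H_0$ be the projection onto the row space of $A$, and suppose that $\|H_0\|_\infty\le K_0$ and $\max_k(H_0)_{kk}\le\eps_0$. Suppose that the analytic center satisfies $\max_k|\lambda z_k^2-1|\le1/(2K_0)$ for some $\lambda>0$. With $Y=\lambda Z^2-I$ we have
\[
H=\lambda Z\sum_{j\ge0}(-H_0Y)^jH_0\,Z,
\]
so $\|H\|_\infty\le3K_0$ and $\eps\le3\eps_0$. Theorem \ref{main} therefore covers arrays and designs with unequal margins, as long as the coordinates of the analytic center agree within a suitable constant factor.

\section{Proofs}\label{sec:proofs}

\subsection{Some key lemmas}

Throughout, Assumptions (a)--(c) hold and $N$ is large. For $x\in[0,\infty)^N$ we write $y=x-\one$ and $D=\diag(x)$.

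For real $s\ge1$, let $\E_0$ denote expectation when the $x_k$ are independent gamma variables with shape $s$ and mean $1$. Let $f_s$ be the density of $Hy$ on $L$, obtained by integrating over the fibers of $H$. By Lemma \ref{prekopa} it is log-concave. It is positive near $0$, hence bounded and continuous at $0$. Put
\[
\Phi(s)=\log\big[(2\pi/s)^{m/2}f_s(0)\big].
\]
The fiber over $0$ is $P_0=Z^{-1}P$. Since $\one\in L$, the density $e^{-\sum x_k}$ equals $e^{-N}$ on $P_0$, and so $f_1(0)=e^{-N}\vol P_0$. The substitution $x\mapsto Zx$ in the coarea formula gives
\[
\frac{\vol P}{\sqrt{\det AA'}}=\frac{\vol P_0}{\sqrt{\det AZ^2A'}}\prod_kz_k .
\]
Therefore, as in \cite{BH10},
\begin{equation}\label{rep}
\log\vol P=\log V_0+\Phi(1).
\end{equation}
Only $s=1$ matters for the volume. The other values of $s$ will serve to identify the coefficients.

We now soften the constraint. For $t>0$ let $\varphi_t$ be the centered Gaussian density on $L$ with covariance $(t/s)I$, and put $f_{s,t}=\E_0\varphi_t(Hy)$. Then
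\begin{equation}\label{ends}
\lim_{t\to0}f_{s,t}=f_s(0),\qquad \lim_{t\to\infty}\big(2\pi(1+t)/s\big)^{m/2}f_{s,t}=1.
\end{equation}
Let $\mu$ be the probability measure on $[0,\infty)^N$ with density proportional to
\[
\rho(x)=\exp\Big(-\frac{s|Hy|^2}{2t}\Big)\prod_kx_k^{s-1}e^{-sx_k},
\]
and let $\E$ denote its expectation. The measure $\mu$ is log-concave. We use the notation
\begin{gather*}
\tau=\frac1{1+t},\qquad \theta=\frac{Hy}{t},\qquad M=H\diag(y)H,\\
G=(HDH+tI)^{-1}H=\tau(I+\tau M)^{-1}H,\qquad W=D-DGD,\\
w_k=\sum_lG_{kl}x_lG_{ll},\qquad \beta_k=\frac{x_k(w_k-G_{kk})}{s}.
\end{gather*}
The matrix $G$ is symmetric, $G=GH$, and $0\le G\le I/t$. Direct calculation gives
\begin{equation}\label{facts}
G(y+D\theta)=\theta,\qquad \partial_kG=-Ge_ke_k'G,\qquad \tr(DG)=m-t\tr G.
\end{equation}
The nonzero eigenvalues of $D^{1/2}GD^{1/2}$ are $\lambda/(\lambda+t)$, with $\lambda$ an eigenvalue of $HDH$. Hence $0\le W\le D$.

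These objects have a simple meaning at $t=0$. Move a point $x\in P_0$ to $(x_ke^{av_k})_k$, and normalize it back into $P_0$ by factors $e^{-\ell_k}$ with $\ell\in L$. The velocity of the normalized point at $a=0$ is $Wv$. Thus $G$ plays the role of the reciprocal of the normalizing factor in \cite{LZ}.

For a vector field $u$ and a function $F$ define
\begin{align*}
\cD u&=\sum_{k,l}x_kG_{kl}\,\partial_ku_l-\ip wu,\\
\cL F&=-\ip y{\nabla F}+s^{-1}\tr(W\nabla^2F)+\ip\beta{\nabla F}.
\end{align*}

\begin{lemma}\label{ibp}
Let $u$ and $F$ be smooth, with derivatives of polynomial growth. Then
\[
\E\ip\theta u=s^{-1}\E\,\cD u,\qquad \E\,\cL F=0,\qquad \E\sum_kx_k\le N.
\]
\end{lemma}

\begin{proof}
We have $\partial_k(x_k\rho)=-s(y_k+x_k\theta_k)\rho$, and $x_k\rho$ vanishes at $x_k=0$. Integration by parts gives, for a vector field $v$,
\begin{equation}\label{basic}
\E\ip{y+D\theta}{v}=s^{-1}\E\sum_kx_k\partial_kv_k.
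\end{equation}
Take $v=Gu$. By \eqref{facts} the left side is $\E\ip\theta u$, and $\sum_kx_k\partial_k(Gu)_k=\cD u$. This proves the first identity.

Next, subtract the first identity with $u=D\nabla F$ from \eqref{basic} with $v=\nabla F$. The result is
\[
\E\ip y{\nabla F}=s^{-1}\E\Big[\sum_kx_k\partial_k^2F-\cD(D\nabla F)\Big].
\]
Since $\cD(D\nabla F)=\tr(DGD\nabla^2F)-s\ip\beta{\nabla F}$, this is the second identity.

Finally take $v=\one$ in \eqref{basic}. Using $H\one=\one$ we get $(1+1/t)\,\E\ip\one y+t\,\E|\theta|^2=0$. Hence $\E\ip\one y\le0$.
\end{proof}

The next lemma shows that $M$ is small under $\mu$. Put $j_0=\lceil3/(2c)\rceil$. For $0<\kappa\le1/(2j_0+4)$ and an integer $q\ge2$, let
\[
\eta=\frac\eps s,\qquad\delta=\eta^{1/3},\qquad R=\eta^{-\kappa},\qquad
\Psi=\tr(M/\delta)^{2q}+\sum_k(y_k/R)^{2q}.
\]
Note that $N\le\eta^{-1/c}$. The function $\Psi$ does not depend on $t$, and $\Psi^{1/(2q)}$ is a norm of $y$. Fix a smooth nonincreasing function $\chi_0$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$, and put $\chi=\chi_0(\Psi)$.

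\begin{lemma}\label{local}
For every $p>0$ and every $\kappa$ as above there is $q=q(p,\kappa,c)$ such that, for $N\ge N_0(p,\kappa,c,K)$,
\[
\mu(\Psi>1/2)\le\eta^p\qquad\text{for all }s\ge1,\ t>0.
\]
\end{lemma}

\begin{proof}
Constants $C$ may depend on $c,K,q$, but not on $N,s,t$.

\textit{Step 1: Bounds on $\{\Psi\le1\}$.} On this set $\|M\|\le\delta\le1/2$ and $\max_k|y_k|\le R$. Hence $0\le G\le2\tau H$ and $|G_{kl}|\le2\tau\eps$. For every $J\ge1$,
\begin{equation}\label{neumann}
\|G-G^{(J)}\|\le2\tau^{J+1}\delta^J,\qquad\text{where}\quad G^{(J)}=\sum_{j=0}^{J-1}(-1)^j\tau^{j+1}\big(H\diag(y)\big)^jH.
\end{equation}
Take $J=j_0$. Since $\|B\|_\infty\le\sqrt N\|B\|$ for any $B$, and $\sqrt N\delta^{j_0}\le1$, Assumption (c) gives $\|G\|_\infty\le CR^{j_0}$. It follows that $|w_k|\le CR^{j_0+1}\eps$ and
\begin{equation}\label{drift}
|\beta_k|\le CR^{j_0+2}\eta\le C\eta^{1/2}.
\end{equation}

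\textit{Step 2: A Lyapunov inequality on $\{\Psi\le1\}$.} Let $\Psi_1=\tr M^{2q}$ and $\Psi_2=\sum_ky_k^{2q}$. Both are convex and homogeneous of degree $2q$ in $y$. As $W\le D$,
\[
\cL\Psi_i\le-2q\Psi_i+\ip\beta{\nabla\Psi_i}+s^{-1}\sum_kx_k\partial_k^2\Psi_i,\qquad i=1,2.
\]
Write $M=\sum_ky_kv_kv_k'$ with $v_k=He_k$, so that $|v_k|^2\le\eps$. By \eqref{drift},
\[
\ip\beta{\nabla\Psi_1}=2q\tr\big(M^{2q-1}H\diag(\beta)H\big)\le C\eta^{1/2}\tr|M|^{2q-1}.
\]
For the second derivatives we use the trace computation familiar from matrix Khintchine inequalities \cite{T}. By H\"older's inequality for the spectral measure of $M$ at $v_k$,
\[
\partial_k^2\Psi_1=2q\sum_{i=0}^{2q-2}(v_k'M^iv_k)(v_k'M^{2q-2-i}v_k)\le4q^2\eps\,v_k'M^{2q-2}v_k.
\]
Also $\sum_kx_kv_kv_k'=H+M\le2I$. Summing over the eigenvalues $\lambda$ of $M$ and applying Young's inequality, we obtain
\[
\cL\Psi_1\le\sum_\lambda\big(-2q\lambda^{2q}+C\eta^{1/2}|\lambda|^{2q-1}+C\eta\lambda^{2q-2}\big)\le-\Psi_1+CN\eta^q.
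\]
In the same way,
\[
\cL\Psi_2\le\sum_k\big(-2qy_k^{2q}+C|y_k|^{2q-1}+C(1+|y_k|)y_k^{2q-2}\big)\le-\Psi_2+CN.
\]
Since $2\kappa\le1/3$, these two bounds give
\begin{equation}\label{lyap}
\cL\Psi\le-\Psi+\alpha\quad\text{on }\{\Psi\le1\},\qquad\alpha=CN\eta^{2q\kappa}.
\end{equation}
We take $q$ so large that $q\kappa>p+1+3/(2c)$. Then $\alpha\le1/8$ for large $N$.

\textit{Step 3: From the convex set to the whole space.} Apply Lemma \ref{ibp} to $F=\int_0^\Psi\chi_0(a)\,da$. As $W\ge0$ and $\chi_0$ is nonincreasing,
\[
\cL F=\chi\,\cL\Psi+s^{-1}\chi_0'(\Psi)\ip{\nabla\Psi}{W\nabla\Psi}\le\chi\,(\alpha-\Psi).
\]
Thus $\E[\chi(\Psi-\alpha)]\le0$. The integrand is nonnegative on $\{\Psi>1/4\}$, so
\begin{equation}\label{shell}
\mu(1/4<\Psi\le1/2)\le8\alpha\,\mu(\Psi\le1/4).
\end{equation}
By Lemma \ref{prekopa}, the function $g(a)=\log\mu(\Psi^{1/(2q)}\le a)$ is concave on $(0,\infty)$. It is finite because $\one$ is an interior point of the orthant. Let $a_1=4^{-1/(2q)}$ and $a_2=2^{-1/(2q)}$. By \eqref{shell}, $g(a_2)-g(a_1)\le8\alpha$. Concavity then gives
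\[
g(a)\le g(a_1)+C\alpha a\qquad\text{for }a\ge1.
\]
On the other hand $\Psi^{1/(2q)}\le2\delta^{-1}\sum_k|y_k|$, and $\E\sum_k|y_k|\le2N$ by Lemma \ref{ibp}. So $e^{g(a)}\ge1-4N/(\delta a)$ by Markov's inequality. With $a=\alpha^{-1/2}$ we conclude that
\[
\mu(\Psi>1/4)\le-g(a_1)\le CN\delta^{-1}\alpha^{1/2}\le C\eta^{q\kappa-3/(2c)-1/3}\le\eta^p
\]
for large $N$.
\end{proof}

\begin{lemma}\label{poly}
For every integer $p\ge1$ there is a polynomial $Q_p$, whose coefficients depend on $H$ and whose degree is bounded in terms of $p$ and $c$ only, such that for $N\ge N_0(p,c,K)$,
\[
|\Phi(s)-Q_p(1/s)|\le(\eps/s)^p\qquad\text{for all }s\ge1.
\]
\end{lemma}

\begin{proof}
The parameters are chosen in the following order. Let $J\ge1$ be an integer, to be fixed at the end in terms of $p$ and $c$. Put
\[
J_*=2J^2+4J,\qquad\kappa=\min\{1/(2j_0+4),\,1/J_*\}.
\]
Then $R^{J_*}\le\eta^{-1}$. By Lemma \ref{local}, choose $q$ such that
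\begin{equation}\label{bad}
\mu(\Psi>1/2)\le\delta^J\qquad\text{for all }s\ge1,\ t>0.
\end{equation}
Constants $C$ may now depend on $c,K,J$. We write $O_*(\xi)$ for a quantity bounded by $C\eta^{-C_0}\xi$, where \emph{$C_0$ depends only on $c$}.

On $\{\Psi\le1\}$ the coordinates $x_k$ are at most $2/\eta$, and the entries of $G$ and $G^{(J)}$ are at most $2\tau$ in absolute value. The first and second partial derivatives of $\chi$ are at most $C\delta^{-2}$ in absolute value, and they vanish outside $\{1/2<\Psi\le1\}$. A sum over a fixed number of indices costs a fixed power of $N\le\eta^{-1/c}$. All the $O_*$ bounds below follow from these facts, \eqref{neumann} and \eqref{bad}. We write $\E^\chi F=\E[\chi F]/\E\chi$.

\textit{Step 1: Differentiation in $t$.} Let $f^\chi_{s,t}=\E_0[\chi\varphi_t(Hy)]=f_{s,t}\,\E\chi$. Since $\chi$ does not depend on $t$,
\[
2\,\partial_t\log f^\chi_{s,t}=\E^\chi\big(s|\theta|^2-m/t\big).
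\]
Apply the first identity of Lemma \ref{ibp} with $u=\chi\theta$. As $\partial_k\theta_l=H_{kl}/t$, \eqref{facts} gives
\[
s\,\E[\chi|\theta|^2]=\E\big[\chi(m/t-\tr G)\big]+\E\ip\theta{GD\nabla\chi-\chi w}.
\]
Apply the same identity to the last term. It becomes
\[
-s^{-1}\E[\chi\,\cD w]+s^{-1}\E\big[\cD(GD\nabla\chi)-\ip w{GD\nabla\chi}\big].
\]
By \eqref{facts}, every term inside the second expectation contains a derivative of $\chi$ and at least two entries of $G$. That expectation is therefore $O_*(\tau^2\delta^J)$. We have shown that
\begin{equation}\label{deriv}
2\,\partial_t\log\big[(1+t)^{m/2}f^\chi_{s,t}\big]=\E^\chi\Xi+O_*(\tau^2\delta^J),\qquad \Xi=\tau m-\tr G-s^{-1}\cD w.
\end{equation}
No negative power of $t$ is left. Here $\cD w=\sum_{k,l}x_kG_{kl}\partial_kw_l-|w|^2$, with
\[
\partial_kw_l=G_{lk}(G_{kk}-w_k)-\sum_jG_{lj}x_jG_{jk}^2.
\]
So $\Xi$ is a polynomial in $\tau$, $1/s$, $x$ and the entries of $G$.

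\textit{Step 2: Replacing $G$ by a polynomial.} Write $\cL=\cL_0+\cL_1$, where
\begin{align*}
\cL_0F&=-\ip y{\nabla F}+s^{-1}\mathcal NF,\qquad \mathcal N=\sum_kx_k\partial_k^2,\\
\cL_1F&=\ip\beta{\nabla F}-s^{-1}\sum_{k,l}x_kx_lG_{kl}\,\partial_k\partial_lF.
\end{align*}
A tilde will mean that $G$ is replaced by $\tilde G=G^{(J)}$ in the explicit formulas for $w$, $\beta$, $\cL_1$ and $\Xi$.

For a polynomial $F$ in $y$, let $[F]$ be the sum of the absolute values of its coefficients. This norm is submultiplicative, and $\sum_k[\partial_kF]\le(\deg F)[F]$. If $\deg F\le J_*$, then $|F|\le\eta^{-1}[F]$ on $\{\Psi\le1\}$. From $|H_{kl}|\le\eps$ and Assumption (c),
\[
[\tilde G_{kl}]\le C\tau\eps,\qquad\sum_l[\tilde G_{kl}]\le C\tau,\qquad[\tilde w_k]\le C\eps,\qquad[\tilde\beta_k]\le C\eta.
\]
Consequently, for $\deg F\le J_*$,
\begin{equation}\label{gain}
[\tilde\cL_1F]\le C\eta[F],\qquad\deg\tilde\cL_1F\le\deg F+2J.
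\end{equation}
Since $\tr H=m$, the term $\tau m$ cancels in $\tilde\Xi$. Thus $\tilde\Xi$ is a polynomial in $y,\tau,1/s$ that is divisible by $\tau^2$. It has degree at most $4J$ in $y$, and $[\tilde\Xi]\le C\tau^2N^3$. By \eqref{neumann},
\begin{equation}\label{Xi}
\E^\chi\Xi=\E^\chi\tilde\Xi+O_*(\tau^2\delta^J).
\end{equation}
For $\deg F\le J_*$, Lemma \ref{ibp} gives
\[
0=\E\,\cL(\chi F)=\E[\chi\,\cL F]+\E\big[F\cL\chi+2s^{-1}\ip{\nabla\chi}{W\nabla F}\big].
\]
The last expectation is $O_*(\delta^J[F])$ by \eqref{bad}. On $\{\Psi\le1\}$ we also have $(\cL_1-\tilde\cL_1)F=O_*(\delta^J[F])$ by \eqref{neumann}. Hence
\begin{equation}\label{stein}
\E^\chi(\cL_0F+\tilde\cL_1F)=O_*(\delta^J[F]).
\end{equation}

\textit{Step 3: Expansion of the moments.} Let $\mathcal R$ be the linear map that divides each nonconstant monomial in $y$ by its degree and sends constants to $0$. For a polynomial $F$ of degree at most $J_*$, put
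\[
F_i=(s^{-1}\mathcal N\mathcal R)^iF,\qquad F^\sharp=\sum_{i\ge0}\mathcal RF_i,\qquad\pi(F)=\sum_{i\ge0}F_i\big|_{y=0}.
\]
The sums are finite because $\mathcal N$ lowers the degree. We have $[F^\sharp]\le C[F]$ and $\deg F^\sharp\le\deg F$. The identities $-\cL_0\mathcal RF_i=F_i-F_i|_{y=0}-F_{i+1}$ telescope to
\[
F=\pi(F)-\cL_0F^\sharp.
\]
Define $TF=\tilde\cL_1F^\sharp$. By \eqref{stein} and \eqref{gain},
\[
\E^\chi F=\pi(F)+\E^\chi TF+O_*(\delta^J[F]),\qquad[TF]\le C\eta[F].
\]
Apply this to $\tilde\Xi,T\tilde\Xi,\ldots,T^{J-1}\tilde\Xi$. All degrees stay at most $4J+2J^2=J_*$. The final remainder satisfies $|\E^\chi T^J\tilde\Xi|\le C\eta^{J-1}\tau^2N^3$. We obtain
\begin{equation}\label{moments}
\E^\chi\tilde\Xi=S(\tau,1/s)+O_*(\tau^2\delta^J),\qquad S(\tau,1/s)=\sum_{i=0}^{J-1}\pi(T^i\tilde\Xi).
\end{equation}
By construction $S$ is a polynomial in $\tau$ and $1/s$ that is divisible by $\tau^2$. Its degree is bounded in terms of $J$, and its coefficients depend only on $H$ and $J$.

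\textit{Step 4: Integration in $t$.} Combine \eqref{deriv}, \eqref{Xi} and \eqref{moments}, and integrate over $t\in(0,\infty)$, noting that $\int_0^\infty\tau^2dt=1$. By \eqref{bad}, $\log f^\chi_{s,t}$ and $\log f_{s,t}$ differ by at most $2\delta^J$ for every $t$. The limits \eqref{ends} therefore give
\[
\Phi(s)=-\frac12\int_0^\infty S(\tau,1/s)\,dt+O_*(\delta^J).
\]
The first term on the right is a polynomial in $1/s$, which we call $Q_p(1/s)$. The error is at most $C\eta^{J/3-C_0}$. Since $C_0$ does not depend on $J$, the choice $J=\lceil3(p+1+C_0)\rceil$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first identify the low-order coefficients of $Q_p$. Fix $H$ and let $s\to\infty$ through the integers. Under $\E_0$, the vector $\sqrt s\,Hy$ is the normalized sum of $s$ independent copies of $H(X-\one)$, where $X$ has independent standard exponential coordinates. This summand has identity covariance on $L$, the bounded density $f_1$, and moments of all orders. The $a$th cumulant of $X_k$ is $(a-1)!$.

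Let $\gamma\sim N(0,H)$ and $S_a=\sum_k\gamma_k^a$. By Lemma \ref{edgeworth}, $e^{\Phi(s)}$ has the asymptotic expansion obtained by expanding
\[
\E_\gamma\exp\Big(\sum_{a\ge3}\frac{{\rm i}^a}{a}\,s^{1-a/2}S_a\Big)
\]
as a formal power series in $s^{-1/2}$. The odd powers vanish by symmetry. In the logarithm of this series, the coefficient of $s^{-j}$ is
\begin{equation}\label{cum}
\sum_{v=1}^{2j}\frac{(-1)^{j+v}}{v!}\sum_{\substack{a_1,\ldots,a_v\ge3\\ a_1+\cdots+a_v=2j+2v}}\frac{\operatorname{cum}(S_{a_1},\ldots,S_{a_v})}{a_1\cdots a_v}.
\end{equation}
By Lemma \ref{wick}, the cumulant is the sum of $H(\fg)$ over the connected pairings of half-edges. A given $\fg\in\mathfrak G_j$ with $v$ vertices has $j+v$ edges. Counted over all ordered degree sequences, it arises from $v!\prod_i a_i!/|\operatorname{Aut}\fg|$ pairings. So \eqref{cum} equals $\cE_j$.

An asymptotic expansion is unique. Hence, by Lemma \ref{poly}, for every $p$ the polynomial $Q_p$ has constant term $0$, and its coefficient of degree $j$ is $\cE_j$ for $1\le j<p$.

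Now take $p=r+1$. Choose $\ell\ge p$, depending only on $r$ and $c$, with $\ell\ge\deg Q_p$. By Lemma \ref{poly},
\[
|Q_p(a)-Q_{\ell+1}(a)|\le2\eps^p\qquad\text{for }0<a\le1.
\]
The degree of this difference is bounded in terms of $r$ and $c$, so each of its coefficients is $O(\eps^p)$. The coefficients of $Q_{\ell+1}$ of degrees $0,1,\ldots,\ell$ are $0,\cE_1,\ldots,\cE_\ell$. Therefore
\[
\Phi(1)=Q_p(1)+O(\eps^p)=\sum_{j=1}^\ell\cE_j+O(\eps^{r+1}).
\]
By \eqref{Ejbound}, the terms with $j\ge r$ contribute $O(N\eps^{r+1})$. The theorem follows from \eqref{rep}. \qed

\subsection{Proof of Theorem \ref{birk}}

Here $N=n^d$ and, after redundant equations are dropped, $m=n^d-(n-1)^d$. By symmetry $z=\one/n$. So \eqref{V0} becomes $V_0=e^N(2\pi)^{-m/2}n^{-(n-1)^d}$, and $\Delta_d(n)=\log(\vol\cB_{n,d}/V_0)$.

Let $\Pi$ be the projection of $\R^n$ onto $\one^\perp$. The arrays with zero line sums form the range of $\Pi^{\otimes d}$, so $H=I-\Pi^{\otimes d}$. Thus
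\[
\|H\|_\infty\le1+2^d,\qquad H_{kk}=\eps=1-(1-1/n)^d\le d/n.
\]
Assumptions (a)--(c) hold with $c=1/(2d)$, and Theorem \ref{main} gives
\begin{equation}\label{Dexp}
\Delta_d(n)=\cE_1+\cdots+\cE_{r-1}+O(n^{d-r-1})\qquad\text{for every }r.
\end{equation}

\textit{The form of $\cE_j$.} For $S\subset\{1,\ldots,d\}$ let $\mathcal M_S$ be the operator that averages over the indices in $S$. Its $(k,l)$ entry is $n^{-|S|}$ if the multi-indices $k,l$ agree outside $S$, and $0$ otherwise. By inclusion and exclusion, $H=\sum_{S\ne\emptyset}(-1)^{|S|+1}\mathcal M_S$.

Let $\fg=(V,E)$ be a connected multigraph. For $F\subset E$ let $\nu(F)$ be the cycle rank of $(V,F)$, and put $\varrho(F)=\nu(E)-\nu(E\setminus F)$. Assign a nonempty set $S_e$ to each edge, and let $E_i=\{e:i\in S_e\}$. In the corresponding term of $H(\fg)$, the $i$th index must be constant on each component of $(V,E\setminus E_i)$. The number of these components, minus $|E_i|$, equals $1-\varrho(E_i)$. Hence
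\begin{equation}\label{laurent}
H(\fg)=\sum_{(S_e)_{e\in E}}\Big(\prod_{e\in E}(-1)^{|S_e|+1}\Big)\,n^{\,d-\varrho(E_1)-\cdots-\varrho(E_d)}.
\end{equation}
So $\cE_j$ is a Laurent polynomial in $n$ with rational coefficients. It is $O(n^{d-j-1})$ by \eqref{Ejbound}. Together with \eqref{Dexp}, this proves every assertion except \eqref{Delta}.

\textit{The term $\cE_1$.} Put $u=1/n$. If the multi-indices $k$ and $l$ differ in exactly $i\ge1$ places, then $H_{kl}=-(-u)^i(1-u)^{d-i}$. The values $i\ge2$ contribute $O(u^4)$ to $\sum_lH_{kl}^3$. Thus
\begin{align*}
\eps^2&=d^2u^2-d^2(d-1)u^3+O(u^4),\\
\sum_lH_{kl}^3&=\eps^3+d(n-1)u^3(1-u)^{3d-3}+O(u^4)\\
&=du^2+d(d-1)(d-2)u^3+O(u^4).
\end{align*}
Since $Hh=h$, formula \eqref{E1} reduces to $\frac14N\eps^2-\frac13\sum_{k,l}H_{kl}^3$, and so
\begin{equation}\label{E1d}
\cE_1=\frac{d(3d-4)}{12}\,n^{d-2}-\frac{d(d-1)(7d-8)}{12}\,n^{d-3}+O(n^{d-4}).
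\end{equation}

\textit{The term $\cE_2$.} Decompose $\fg$ into blocks, namely loops, bridges, and maximal loopless $2$-connected subgraphs (two vertices joined by several edges count as $2$-connected). The matrix $H$ is invariant under translations of $(\mathbb Z/n\mathbb Z)^d$. Therefore $H(\fg)/N$ is the product of the corresponding quantities for the blocks. A bridge contributes $\sum_lH_{kl}=1$. A loop contributes $\eps=d/n+O(n^{-2})$.

Consider a $2$-connected block with edge set $E$ and cycle rank $\nu\ge1$. The function $\varrho$ is subadditive, and $E_1,\ldots,E_d$ cover $E$. If some $E_i$ is neither empty nor all of $E$, then Lemma \ref{matroid} gives
\[
\sum_{i'}\varrho(E_{i'})\ge\varrho(E_i)+\varrho(E\setminus E_i)>\nu.
\]
The sum also exceeds $\nu$ if two of the $E_i$ equal $E$. There remain $d$ terms in \eqref{laurent}, in which one $E_i$ equals $E$ and the others are empty. So the block contributes $dn^{-\nu}+O(n^{-\nu-1})$.

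Let $b(\fg)$ be the number of blocks that are not bridges. Every $\fg\in\mathfrak G_2$ has cycle rank $3$, so
\[
H(\fg)=d^{\,b(\fg)}n^{d-3}+O(n^{d-4}).
\]
Table \ref{tab} lists $\mathfrak G_2$. The weights of the graphs with $b=1,2,3$ add up to $-\frac7{12}$, $1$, $-\frac5{12}$ respectively. Hence
\begin{equation}\label{E2d}
\cE_2=-\frac{d(d-1)(5d-7)}{12}\,n^{d-3}+O(n^{d-4}).
\end{equation}
Adding \eqref{E1d} and \eqref{E2d} and using \eqref{Dexp} with $r=3$ gives \eqref{Delta}. \qed

\subsection{Proof of Corollary \ref{design}}

Let $A$ be the inclusion matrix of $l$-subsets in $k$-subsets. Its row sums are $\binom{n-l}{k-l}$ and its column sums are $\binom kl$. By \cite{Wi}, the eigenvalues of $AA'$ are
\[
\lambda_i=\binom{k-i}{l-i}\binom{n-l-i}{k-l},\qquad i=0,\ldots,l,
\]
with certain multiplicities. All of them are of order $n^{k-l}$, so $A$ has rank $m$ for large $n$. By symmetry $z=\one/\binom{n-l}{k-l}$ and $\eps=m/N=O(n^{l-k})$. Moreover,
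\[
H=I-\prod_{i=0}^l\big(I-A'A/\lambda_i\big),\qquad\|A'A\|_\infty=\lambda_0,
\]
so $\|H\|_\infty$ is bounded. The corollary now follows from Theorem \ref{main} and \eqref{V0}. \qed

\section{Appendix}

\begin{lemma}[\cite{Pr}]\label{prekopa}
If $F(x,a)$ is a log-concave function on $\R^{N}\times\R^{k}$, then $a\mapsto\int F(x,a)\,dx$ is log-concave. In particular, if $\mu$ has a log-concave density and $\psi$ is convex, then $a\mapsto\mu(\psi\le a)$ is log-concave.
\end{lemma}

\begin{lemma}[{\cite[Theorem 19.2]{BhR}}]\label{edgeworth}
Let $\xi$ be a centered random vector in $\R^m$ with identity covariance, a bounded density and moments of all orders. Let $k_a(v)$ be the $a$th cumulant of $\ip v\xi$. As $s\to\infty$, the density at $0$ of the normalized sum of $s$ independent copies of $\xi$ has a complete asymptotic expansion in powers of $s^{-1/2}$. It is obtained by expanding and integrating term by term
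\[
(2\pi)^{-m}\int_{\R^m}e^{-|v|^2/2}\exp\Big(\sum_{a\ge3}\frac{{\rm i}^ak_a(v)}{a!}\,s^{1-a/2}\Big)dv.
\]
\end{lemma}

\begin{lemma}[Diagram formula; see \cite{PT}]\label{wick}
Let $(\gamma_1,\ldots,\gamma_v)$ be a centered Gaussian vector. Attach $a_i$ half-edges to the vertex $i$. Then $\operatorname{cum}(\gamma_1^{a_1},\ldots,\gamma_v^{a_v})$ is the sum, over the pairings of half-edges that produce a connected multigraph, of the product of $\operatorname{Cov}(\gamma_i,\gamma_j)$ over its edges $ij$.
\end{lemma}

\begin{lemma}[{\cite[Chapter 4]{Ox}}]\label{matroid}
The cycle matroid of a loopless $2$-connected multigraph is connected, and so is its dual. Thus the dual rank function $\varrho(F)=\nu(E)-\nu(E\setminus F)$ satisfies $\varrho(F)+\varrho(E\setminus F)>\varrho(E)$ whenever $\emptyset\ne F\subsetneq E$.
\end{lemma}

\begin{table}[ht]
\caption{The fifteen members of $\mathfrak G_2$. The symbol $ij$ is an edge between vertices $i$ and $j$.}\label{tab}
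\centering
\begin{tabular}{llccc}
\hline
Degrees&Edges&$|\operatorname{Aut}|$&$\omega$&$b$\\
\hline
6&11, 11, 11&48&$-5/2$&3\\
\hline
4, 4&12, 12, 12, 12&48&$3/4$&1\\
&11, 12, 12, 22&16&$9/4$&3\\
\hline
5, 3&11, 12, 12, 12&12&$4$&2\\
&11, 11, 12, 22&16&$3$&3\\
\hline
4, 3, 3&12, 12, 13, 13, 23&8&$-3$&1\\
&11, 12, 13, 23, 23&8&$-3$&2\\
&12, 12, 12, 13, 33&12&$-2$&2\\
&11, 12, 12, 23, 33&8&$-3$&3\\
&11, 12, 13, 22, 33&16&$-3/2$&3\\
\hline
3, 3, 3, 3&12, 13, 14, 23, 24, 34&24&$2/3$&1\\
&12, 12, 23, 34, 34, 14&16&$1$&1\\
&12, 12, 13, 23, 34, 44&8&$2$&2\\
&11, 12, 23, 23, 34, 44&16&$1$&3\\
&12, 13, 14, 22, 33, 44&48&$1/3$&3\\
\hline
\end{tabular}
\end{table}

The completeness of Table \ref{tab} can be checked from \eqref{cum} with a single standard Gaussian variable, for which every $H(\fg)$ equals $1$. The five degree sequences then contribute
\[
-\frac{15}{6}=-\frac52,\qquad\frac{96}{32}=3,\qquad\frac{105}{15}=7,\qquad-\frac{900}{72}=-\frac{25}2,\qquad\frac{9720}{1944}=5.
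\]
These are the sums of the weights in the five groups. Graphs with the same degree sequence have weights of the same sign, so no graph is missing.

\end{document}
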